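\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\res}{\big\downarrow}
\newcommand{\ind}{\big\uparrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degrees of constituents in Sylow 2-restrictions]{Degrees of constituents in Sylow 2-restrictions for symmetric and alternating groups}
\author{Claude}
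\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible character of a symmetric group, we find the degrees of all irreducible constituents of its restriction to a Sylow $2$-subgroup. This settles the case left open by Giannelli and Volpato, who treated odd primes and, at the prime $2$, hook partitions. For odd primes the answer depends only on the first row and column of the labelling partition. We show that at the prime $2$ a further parameter is needed for every $n\ge64$. We also solve the same problem for alternating groups.
\end{abstract}

\maketitle

\section{Introduction}

The restriction of an irreducible character of a finite group to a Sylow subgroup is rarely easy to decompose. For symmetric groups, the linear constituents of such restrictions have received the most attention, partly because of their role in McKay correspondences \cite{G,GN}. This article concerns the constituents of arbitrary degree at the prime $2$.

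Let $p$ be a prime and let $P_n$ be a Sylow $p$-subgroup of $S_n$. We write $\chi^\lambda$ for the irreducible character of $S_n$ labelled by $\lambda\in\cP(n)$, the set of partitions of $n$. Giannelli and Navarro proved that $\chi^\lambda\res_{P_n}$ always has a linear constituent \cite[Theorem 3.1]{GN}. Giannelli and Volpato \cite{GV1} then asked for the set $\Omega_n^e$ of those $\lambda$ for which $\chi^\lambda\res_{P_n}$ has an irreducible constituent of degree $p^e$. For odd $p$, they showed that $\Omega_n^e$ is the set $\cB_n(T)$ of partitions of $n$ fitting inside a $T\times T$ square, for an explicit $T$.

The case $p=2$ was left open in \cite[Remark 1.1]{GV1}. The method there relies on a non-linear $\chi^\lambda$ never having a unique constituent of a given degree, and this is false at the prime $2$. The same remark points out that $\Omega_4^1$ is not of the form $\cB_4(T)$, and raises the possibility that this irregularity disappears for large $n$. The problem for $p=2$ was later solved for hook partitions in \cite[Theorem 5.11]{GV2}.

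Our first main result solves it for all partitions. From now on $p=2$. We write $\cd(\psi)$ for the set of degrees of the irreducible constituents of a character $\psi$, and we put $x_+=\max\{x,0\}$. The \emph{depth} of a partition $\lambda$ with $\ell(\lambda)$ parts is
\[ \dep(\lambda)=|\lambda|-\max\{\lambda_1,\ell(\lambda)\}, \]
and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$ is $\lambda$ with its first row deleted. Set $n_i=\lfloor n/2^i\rfloor$ and
\[ \tau_j(n)=n_{j-2}-n_{j-1}+n_j\quad(j\ge4),\qquad F_n(t)=\sum_{j\ge4}\min\{t,\tau_j(n)\}. \]
Conjugating $\lambda$ does not change $\cd(\chi^\lambda\res_{P_n})$, so we may assume that $\lambda_1\ge\ell(\lambda)$.

\begin{theorem}\label{thm:main}
Let $n\in\N$ and let $\lambda\in\cP(n)$ satisfy $\lambda_1\ge\ell(\lambda)$ and $\lambda\ne(2^2)$. Put $t=\dep(\lambda)$ and $u=\dep(\bar\lambda)$. Let $\delta$ be the least non-negative integer such that
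\begin{equation}\label{eq:delta}
\sum_{l\ge1}\big(n_{j+2l}-|t-\tau_j(n)|-2\delta\big)_+\le u\qquad\text{for all }j\ge4.
\end{equation}
Then
\[ \cd(\chi^\lambda\res_{P_n})=\{2^e\mid 0\le e\le F_n(t)-\delta\}. \]
\end{theorem}

The excluded character $\chi^{(2^2)}$ restricts to a sum of two linear characters. We shall see that the left side of \eqref{eq:delta} is non-zero for at most one $j$. The correction term $\delta$ has no analogue for odd primes, and it shows that the irregularity noticed in \cite{GV1} does not disappear.

\begin{corollary}\label{cor:box}
The non-empty sets $\Omega_n^e$ are all of the form $\cB_n(T)$ if and only if $n\le63$ and $n\ne4$.
\end{corollary}

For odd $p$ the groups $S_n$ and $A_n$ have the same Sylow $p$-subgroups, so the problem for $A_n$ is new only at the prime $2$. Linear constituents in this setting were studied in \cite{G2}. Our second main result deals with all degrees.

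\begin{theorem}\label{thm:alt}
Let $n\ge6$ and $\lambda\in\cP(n)$. If $\psi$ is an irreducible constituent of $\chi^\lambda\res_{A_n}$, then $\cd(\psi\res_{P_n\cap A_n})=\cd(\chi^\lambda\res_{P_n})$.
\end{theorem}

Other work on Sylow branching at the prime $2$ concerns the trivial character \cite{LO,V} or the number of linear constituents \cite{G,GuL}. Our method starts from the one used by Gustavsson and Law \cite{GuL} to count linear constituents, which builds on \cite{G}. They restrict from $S_{2m}$ to $P_m\times P_m$, where $m$ is a power of $2$, both through $S_m\times S_m$ and through $P_{2m}$. A linear constituent common to the two factors then gives a linear constituent for $P_{2m}$. Large degrees require the opposite, namely different constituents in the two factors at as many stages as possible. Near the depths $\tau_j(n)$ only three suitable characters exist at each stage, and $\delta$ measures the cost of this shortage. We also use a theorem of Giannelli and Law on Littlewood--Richardson products \cite{GL}, in the way it is used in \cite{GV1}.

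Section \ref{sec:prelim} collects the background. In Section \ref{sec:small} we study partitions of small size or depth, and prove that the set of degrees has no gaps. Section \ref{sec:regular} treats the depths that are far from every $\tau_j(n)$. The remaining depths are handled in Section \ref{sec:critical}, where we prove Theorem \ref{thm:main} and Corollary \ref{cor:box}. Theorem \ref{thm:alt} is proved in Section \ref{sec:alt}.

\section{Preliminaries}\label{sec:prelim}

For $\theta\in\Irr(P_n)$ we write $\lg\theta=\log_2\theta(1)$. Given $\lambda\in\cP(n)$, let $\Irr_e(\lambda)$ be the set of irreducible constituents $\theta$ of $\chi^\lambda\res_{P_n}$ with $\lg\theta=e$. Let $\partial(\lambda)$ be the largest $e$ for which this set is non-empty. The sign character and its restrictions are denoted by $\eps$, so that $\chi^{\lambda'}=\eps\chi^\lambda$. The binary expansion of $n$ is always written $n=2^{k_1}+\dots+2^{k_r}$ with $k_1>\dots>k_r$.

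\subsection{Littlewood--Richardson coefficients}

For $\mathcal A\subseteq\cP(m)$ and $\mathcal A'\subseteq\cP(m')$, let $\mathcal A\star\mathcal A'$ be the set of $\lambda$ such that $c^\lambda_{\mu,\nu}>0$ for some $\mu\in\mathcal A$ and $\nu\in\mathcal A'$. This operation is commutative and associative, and we omit braces around single partitions. Define
\[ w(\lambda)=|\bar\lambda|,\qquad u^+(\lambda)=|\bar\lambda|-\bar\lambda_1,\qquad u^-(\lambda)=|\bar\lambda|-\ell(\bar\lambda). \]
Thus $\dep(\bar\lambda)=\min\{u^+(\lambda),u^-(\lambda)\}$. The following facts are standard.

\begin{lemma}\label{lem:LR}
Let $\lambda,\mu,\nu$ be non-empty partitions with $|\lambda|=|\mu|+|\nu|$.
\begin{enumerate}[label=\roman*)]
\item If $c^\lambda_{\mu,\nu}>0$, then $x(\lambda)\ge x(\mu)+x(\nu)$ for each $x\in\{w,u^+,u^-\}$.
\item If $\lambda_1=\mu_1+\nu_1$, then $c^\lambda_{\mu,\nu}=c^{\bar\lambda}_{\bar\mu,\bar\nu}$.
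\end{enumerate}
\end{lemma}

\begin{proof}
Consider a Littlewood--Richardson tableau of shape $\lambda/\mu$ and content $\nu$. Its entries in row $i$ are at most $i$, which gives i) for $w$ and $u^+$. Its entries in the first column are distinct. So at most $\nu_1+\ell(\nu)-1$ of its boxes lie in the first row or column of $\lambda$, which gives i) for $u^-$. In ii) all entries equal to $1$ lie in the first row. Deleting this row and subtracting $1$ from the other entries is the required bijection.
\end{proof}

Let $\cD_n(t)=\cB_n(n-t)$ be the set of partitions of $n$ of depth at least $t$.

\begin{theorem}[{\cite[\S3]{GL}; see also \cite[\S2.3]{GV1}}]\label{thm:box}
If $0\le a<m/2$ and $0\le b<m'/2$, then $\cD_m(a)\star\cD_{m'}(b)=\cD_{m+m'}(a+b)$.
\end{theorem}

We shall need to avoid certain rectangles. For $(q,a)\in\{(4,1),(8,2),(8,3)\}$, let $\cD_q^\circ(a)$ be $\cD_q(a)$ with $(q/2,q/2)$ and its conjugate removed.

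\begin{lemma}\label{lem:avoid}
Let $(q,a)$ be as above. If $(m,b)=(1,0)$ or $0\le b<(m-1)/2$, then $\cD_q^\circ(a)\star\cD_m(b)=\cD_{q+m}(a+b)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:box}, each $\lambda\in\cD_{q+1}(a)$ contains a member of $\cD_q(a)$. If this member is $(q/2,q/2)$, then $\lambda$ also contains $(q/2+1,q/2-1)$ or $(q/2,q/2-1,1)$, and both lie in $\cD^\circ_q(a)$. The conjugate case is symmetric. This proves the lemma for $m=1$. For $m>1$, write $\cD_m(b)=\cD_1(0)\star\cD_{m-1}(b)$ and apply Theorem \ref{thm:box} again.
\end{proof}

For $\lambda\in\cP(2m)$, let $\Delta(\lambda)\in\cP(m)$ be obtained by halving every part, with the odd parts rounded alternately up and down. Then $\Delta(\lambda)_1=\lceil\lambda_1/2\rceil$, and \cite[Proposition 4.3]{G} states that
\begin{equation}\label{eq:half}
c^\lambda_{\Delta(\lambda),\Delta(\lambda)}>0.
\end{equation}

\subsection{Wreath products}

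We refer to \cite[Chapter 4]{JK} for the facts in this paragraph. We have $P_n=P_{2^{k_1}}\times\dots\times P_{2^{k_r}}$, and $P_{2m}=P_m\wr P_2$ when $m$ is a power of $2$. Each irreducible character of $P_{2m}$ is of exactly one of two kinds:
\begin{itemize}
\item $[\eta,\zeta]:=(\eta\times\zeta)\ind^{P_{2m}}$, determined by an unordered pair of distinct $\eta,\zeta\in\Irr(P_m)$;
\item one of the two extensions $\cX(\eta;\phi_0)$, $\cX(\eta;\phi_1)$ of $\eta\times\eta$, for $\eta\in\Irr(P_m)$.
\end{itemize}
Here $\phi_0$ and $\phi_1$ are the trivial and non-trivial characters of $P_2$.

For $X,Y\subseteq\Irr(P_m)$, put $[X,Y]=\{[\eta,\zeta]\mid\eta\in X,\ \zeta\in Y,\ \eta\ne\zeta\}$. This set has size $|X||Y|-\binom{|X\cap Y|+1}{2}$. In particular,
\begin{equation}\label{eq:pairs}
|[X,Y]|\ge|Y|-1\ \text{ if }|X|\ge1,\qquad |[X,Y]|\ge2|Y|-3\ \text{ if }|X|\ge2.
\end{equation}

Comparing the two routes from $S_{2m}$ to $P_m\times P_m$, as in \cite[\S3]{GuL}, gives the next lemma. We use it throughout without further reference.

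\begin{lemma}
Let $m$ be a power of $2$ and $\lambda\in\cP(2m)$. Let $\mu,\nu\in\cP(m)$ with $c^\lambda_{\mu,\nu}>0$, and let $\eta\in\Irr_e(\mu)$ and $\zeta\in\Irr_f(\nu)$. If $\eta\ne\zeta$, then $[\eta,\zeta]\in\Irr_{e+f+1}(\lambda)$. If $\eta=\zeta$, then some extension of $\eta\times\eta$ lies in $\Irr_{2e}(\lambda)$. Every irreducible constituent of $\chi^\lambda\res_{P_{2m}}$ arises in one of these ways.
\end{lemma}

We also record what we need about linear constituents.

\begin{theorem}\label{thm:lin}
Let $\lambda\in\cP(n)$.
\begin{enumerate}[label=\roman*)]
\item \cite[Theorem 3.1]{GN} The set $\Irr_0(\lambda)$ is non-empty.
\item \cite[Theorems 1.1 and 1.2]{G} Let $n=2^k$. If $\lambda=(n-x,1^x)$, then $\Irr_0(\lambda)=\{L_x\}$, where $L_0,\dots,L_{n-1}$ are the distinct linear characters of $P_n$. If $\lambda$ is not a hook, then $|\Irr_0(\lambda)|\ge2$.
\item \cite[Theorem 1.1]{GuL} Let $n=2^k\ge8$ and suppose that $\lambda$ is not a hook. Then $|\Irr_0(\lambda)|\ge3$, unless $\lambda$ is one of $(n/2,2,1^{n/2-2})$, $(5,3)$, $(3^2,2)$, $(2^3,1^2)$.
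\end{enumerate}
\end{theorem}

Note that $L_0$ is trivial and $\eps L_x=L_{n-1-x}$.

\subsection{The function $F_n$}

The number $\tau_j(2^k)$ equals $3\cdot2^{k-j}$ if $j\le k$, equals $1$ if $j\in\{k+1,k+2\}$, and equals $0$ otherwise. Since $\tau_j(n)=\sum_i\tau_j(2^{k_i})$, the sequence $\tau_4(n),\tau_5(n),\dots$ is non-increasing.

Write $f_k=F_{2^k}$. Then $f_0=f_1=0$ and $f_2(t)=\min\{t,1\}$, while
\[ f_k(t)=2+\sum_{i=0}^{k-4}\min\{t,3\cdot2^i\}\qquad(k\ge3,\ t\ge1). \]
So $f_k(1)=k-1$, $f_k(2)=2k-4$ and $f_k(3)=3k-7$ for $k\ge3$, and $f_k(4)=4k-11$ for $k\ge4$. The same formula shows that, for $k\ge4$ and $t\ge3$,
\begin{equation}\label{eq:rec}
f_{k-1}(t_1)+f_{k-1}(t_2)+1\le f_k(t)\qquad\text{whenever }t_1+t_2\le t,
\end{equation}
with equality for $(t_1,t_2)=(\lceil t/2\rceil,\lfloor t/2\rfloor)$.

\begin{lemma}\label{lem:F}
Let $j\ge4$ and $\tau=\tau_j(n)$.
\begin{enumerate}[label=\roman*)]
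\item We have $\sum_if_{k_i}(t_i)\le F_n(\sum_it_i)$ for all $t_i\in\N_0$. Equality holds if $\tau_{j+1}(2^{k_i})\le t_i\le\tau_j(2^{k_i})$ for all $i$, or if $t_i\ge\tau_4(2^{k_i})$ for all $i$.
\item For $x\in\N_0$ we have $F_n(x)\le F_n(\tau)+(j-4)(x-\tau)_+-(j-3)(\tau-x)_+$. Equality holds if $x\ge\tau_{j+1}(n)$ and either $j=4$ or $x\le\tau_{j-1}(n)$.
\item If $m=n-2^jn_j$, then $F_n(\tau)=(3j-7)n_j+\sum_{h\ge1}n_{j+h}+F_m(\tau_j(m))$, where $F_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) holds term by term in the sum defining $F_n$. Part ii) holds because $F_n(x)-F_n(x-1)$ is the number of $i\ge4$ with $\tau_i(n)\ge x$. For iii), iterate \eqref{eq:rec} to get $f_k(3\cdot2^{k-j})=(3j-7)2^{k-j}+2^{k-j}-1$ for $k\ge j$, and apply i).
\end{proof}

Put $\tau_j^\pm(n)=\tau_j(n)\pm n_{j+2}$. These quantities are also additive over the binary expansion of $n$. As $k$ increases from $j-3$, the interval $[\tau_{j+1}^+(2^k),\tau_j^-(2^k)]$ is successively
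\begin{equation}\label{eq:intervals}
[0,0],\quad[0,1],\quad[1,1],\quad[1,3],\quad[3,6],\quad[6,11],\quad\text{and then }[13\cdot2^i,22\cdot2^i]\text{ for }i=0,1,\dots,
\end{equation}
and it is $[0,0]$ for smaller $k$. Hence $\tau^+_{j+1}(n)\le\tau_j^-(n)$ for all $n$.

We call $t$ \emph{critical at level $j$} if $\tau_j^-(n)<t<\tau_j^+(n)$. This happens for at most one $j$, and the left side of \eqref{eq:delta} vanishes for all other $j$. In particular $\delta=0$ if $t$ is not critical at any level.

\section{Partitions of small size or depth}\label{sec:small}

By \cite[\S4]{GV2}, the restriction of $\chi^{(2^k-1,1)}$ to $P_{2^k}$ is $\xi_{k,0}+\dots+\xi_{k,k-1}$, where $\xi_{k,e}$ is irreducible of degree $2^e$. Write $\xi_k=\xi_{k,k-1}$. For $k\ge3$ define
\[ \beta_k=[\xi_{k-1},\xi_{k-1,k-3}],\qquad\gamma_k^+=\cX(\xi_{k-1};\phi_0),\qquad\gamma_k^-=\cX(\xi_{k-1};\phi_1). \]
For $k\ge4$ define
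\[ \theta_k^0=[\xi_{k-1},\beta_{k-1}],\qquad\theta_k^\pm=[\xi_{k-1},\gamma_{k-1}^\pm],\qquad\Theta_k=\{\theta_k^0,\theta_k^+,\theta_k^-\}. \]

The only non-linear irreducible character of $P_4$ is $\xi_2$. The characters of $S_4$ labelled by $(4)$, $(3,1)$, $(2^2)$ and $(2,1^2)$ restrict to $L_0$, $L_1+\xi_2$, $L_0+L_3$ and $L_2+\xi_2$ respectively. The largest character degree of $P_8$ is therefore $4$. It is attained by $\gamma_3^\pm$ and by $\alpha_i:=[L_i,\xi_2]$ for $0\le i\le3$. We have $\alpha_0=\xi_3$, $\alpha_1=\beta_3$, $\eps\alpha_i=\alpha_{3-i}$ and $\eps\gamma_3^\pm=\gamma_3^\pm$.

\begin{lemma}\label{lem:8}
Let $\lambda\in\cD_8(1)$. Then $\Irr_2(\lambda)$ contains at least one of the $\alpha_i$. It contains at least two of them if $\lambda\in\cD_8^\circ(2)$, and at least three if $\lambda\in\cD_8^\circ(3)$. If $\lambda\in\cD_8(2)$, it also contains $\gamma_3^+$ or $\gamma_3^-$.
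\end{lemma}

\begin{proof}
We may assume that $\lambda_1\ge\ell(\lambda)$, which leaves eleven partitions. The lemma follows from the table below, whose entries are instances of the Littlewood--Richardson rule.
\[ \begin{array}{l|l|l}
\lambda&\text{lies in}&\text{constituents obtained}\\ \hline
\text{all ten except }(7,1)&(3,1)\star(3,1)&\alpha_1,\text{ and }\gamma_3^+\text{ or }\gamma_3^-\\
(7,1),\ (6,2),\ (6,1^2)&(4)\star(3,1)&\alpha_0\\
(5,3),\ (5,2,1),\ (4,3,1)&(2^2)\star(3,1)&\alpha_0,\ \alpha_3\\
(4,2^2),\ (4,2,1^2),\ (3^2,2)&(2^2)\star(3,1)&\alpha_0,\ \alpha_3\\
(5,1^3)&(4)\star(2,1^2)\text{ and }(3,1)\star(2,1^2)&\alpha_0,\ \alpha_2
\end{array} \]
The partition $(4^2)$ is covered by the first row alone.
\end{proof}

\begin{lemma}\label{lem:16}
If $\lambda\in\cD_{16}(3)$, then $|\Irr_5(\lambda)|\ge2$. If $\lambda\in\cD_{16}(4)$, then $|\Irr_5(\lambda)|\ge4$ and $|\Irr_5(\lambda)\setminus\Theta_4|\ge2$.
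\end{lemma}

\begin{proof}
We use Lemmas \ref{lem:avoid} and \ref{lem:8}, together with \eqref{eq:pairs}. The first claim follows from $\cD_{16}(3)=\cD_8^\circ(2)\star\cD_8(1)$.

Let $\lambda\in\cD_{16}(4)=\cD_8^\circ(3)\star\cD_8(1)$. Then $\Irr_5(\lambda)\supseteq[X,\{\alpha_i\}]$ for some $i$, where $|X|\ge4$ and $X$ contains three of $\alpha_0,\dots,\alpha_3$. This gives three constituents involving $\alpha_i$. Since also $\lambda\in\cD_8^\circ(2)\star\cD_8(2)$, we have $\Irr_5(\lambda)\supseteq[X',Y']$ with $|X'|\ge3$ and $|Y'|\ge2$. Removing $\alpha_i$ from $X'$ and $Y'$ gives a fourth constituent, which does not involve $\alpha_i$.

Recall that $\Theta_4=\{[\alpha_0,\alpha_1],[\alpha_0,\gamma_3^+],[\alpha_0,\gamma_3^-]\}$. If $i\ne0$, then two members of $[X,\{\alpha_i\}]$ do not involve $\alpha_0$, and so lie outside $\Theta_4$. If $i=0$, then the fourth constituent lies outside $\Theta_4$, and $[X,\{\alpha_0\}]$ contains $[\alpha_2,\alpha_0]$ or $[\alpha_3,\alpha_0]$.
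\end{proof}

We now prove a first upper bound, and then examine when it is attained at depths $2$ and $3$.

\begin{proposition}\label{prop:upper}
For every $\lambda\in\cP(n)$ we have $\partial(\lambda)\le F_n(w(\lambda))$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:LR} i) and \ref{lem:F} i) we may assume that $n=2^k=2m$. The bound is clear if $k\le3$ or $w(\lambda)\le1$. We argue by induction on $k$, with $k\ge4$. Each constituent $\theta$ arises from a pair $\mu,\nu\in\cP(m)$ with $w(\mu)+w(\nu)\le w(\lambda)$. If $w(\lambda)\ge3$, apply \eqref{eq:rec}.

Suppose that $w(\lambda)=2$. If $\mu$ or $\nu$ equals $(m)$, then $\lg\theta\le f_{k-1}(2)+1=2k-5$. Otherwise $\mu=\nu=(m-1,1)$. The $\xi_{k-1,e}$ have distinct degrees, so in this case $\lg\theta\le2k-4$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n=2^k$.
\begin{enumerate}[label=\roman*)]
\item For $k\ge3$, the set $\Irr_{2k-4}(\lambda)\setminus\{\xi_k\}$ equals $\{\beta_k,\gamma_k^+\}$ if $\lambda=(n-2,2)$, and equals $\{\beta_k,\gamma_k^-\}$ if $\lambda=(n-2,1^2)$.
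\item For $k\ge4$ and $w(\lambda)=3$, the set $\Irr_{3k-7}(\lambda)$ equals
\[ \{\theta_k^0,\theta_k^+\}\ \text{ if }\bar\lambda=(3),\qquad\Theta_k\ \text{ if }\bar\lambda=(2,1),\qquad\{\theta_k^0,\theta_k^-\}\ \text{ if }\bar\lambda=(1^3). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=n/2$, and let $\theta$ be a constituent of the stated degree. It arises from a pair $\mu,\nu\in\cP(m)$, and we may assume that $w(\mu)\ge w(\nu)$.

\textbf{i)} If $w(\nu)=0$, then the previous proof shows that $k=3$, and then $\theta=\xi_3$. Otherwise $\mu=\nu=(m-1,1)$. This pair has multiplicity one, so it contributes $\beta_k$ and exactly one of $\gamma_k^\pm$.

To decide which, let $U$ afford $\chi^{(n-1,1)}$. The restriction of $U$ to $S_m\wr S_2$ contains $U_1\oplus U_2$, where the $U_i$ afford $\chi^{(m-1,1)}$ for the two base factors and are interchanged by $S_2$. So $S^2U$ contains $\gamma_k^+$ and $\Lambda^2U$ contains $\gamma_k^-$. These two modules afford $\chi^{(n)}+\chi^{(n-1,1)}+\chi^{(n-2,2)}$ and $\chi^{(n-2,1^2)}$ respectively, and i) follows.

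\textbf{ii)} If $w(\nu)=0$, then $\lg\theta\le f_{k-1}(3)+1=3k-9$. If $w(\mu)=w(\nu)=1$, then $\lg\theta\le2k-4<3k-7$. Hence $w(\mu)=2$ and $w(\nu)=1$. Now Proposition \ref{prop:upper} forces $\theta=[\eta,\xi_{k-1}]$ with $\eta\in\Irr_{2k-6}(\mu)\setminus\{\xi_{k-1}\}$. By Lemma \ref{lem:LR} ii), such a pair $\mu,\nu$ occurs precisely when $\bar\mu\subseteq\bar\lambda$. The claim follows from i).
\end{proof}

The next result reduces Theorem \ref{thm:main} to the computation of $\partial(\lambda)$. It was proved for hooks in \cite[\S5]{GV2}.

\begin{proposition}\label{prop:gaps}
If $\lambda\in\cP(n)$ and $0\le e\le\partial(\lambda)$, then $\Irr_e(\lambda)\ne\varnothing$.
\end{proposition}

\begin{proof}
Since $P_n$ is the direct product of the $P_{2^{k_i}}$, we may assume that $n=2m$ is a power of $2$. We use induction on $n$. By Theorem \ref{thm:lin} i) we may assume that $1\le e<\partial(\lambda)$, so that $m\ge4$.

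Let $e=1$. If $\lambda$ is not a hook, then it contains a non-hook $\mu\in\cP(m)$. Choose $\nu$ with $c^\lambda_{\mu,\nu}>0$. By Theorem \ref{thm:lin}, the set $[\Irr_0(\mu),\Irr_0(\nu)]$ is non-empty. If $\lambda$ is a hook, then up to conjugation $\lambda=(n-x,1^x)$ with $1\le x<m$. In this case $\lambda\in(m)\star(m-x,1^x)$, so $[L_0,L_x]\in\Irr_1(\lambda)$.

Let $e\ge2$. Choose $\mu,\nu\in\cP(m)$ with $c^\lambda_{\mu,\nu}>0$, $\partial(\mu)\ge\partial(\nu)$ and $\partial(\lambda)\le\partial(\mu)+\partial(\nu)+1$. Put $e_1=\min\{\partial(\mu),e-1\}$ and $e_2=e-1-e_1$. Then $0\le e_2\le\partial(\nu)$ and $e_2<e_1$. By induction, $[\Irr_{e_1}(\mu),\Irr_{e_2}(\nu)]$ is a non-empty subset of $\Irr_e(\lambda)$.
\end{proof}

\section{Non-critical depths}\label{sec:regular}

Call $t\in\N_0$ \emph{regular} if $t\le11$ or if $13\cdot2^i\le t\le22\cdot2^i$ for some $i\ge0$. Every integer in the intervals \eqref{eq:intervals} is regular. If $t$ is regular, then so are $\lceil t/2\rceil$ and $\lfloor t/2\rfloor$.

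\begin{proposition}\label{prop:regular}
Let $k\ge3$, and let $t$ be regular with $1\le t\le\lceil13\cdot2^{k-6}\rceil$. Then $|\Irr_{f_k(t)}(\lambda)|\ge\rho(t)$ for all $\lambda\in\cD_{2^k}(t)$, where
\[ \begin{array}{c|cccccccc}
t&1&2&3&4&5&6&7&\ge8\\ \hline
\rho(t)&1&2&2&3&4&1&4&3
\end{array} \]
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=3$ we have $t\le2$, and Lemma \ref{lem:8} applies. Let $k\ge4$ and $m=2^{k-1}$.

If $t=1$, then $\lambda\in\mu\star\nu$ for some $\mu\in\cD_m(1)$ and $\nu\in\cP(m)$. The set $[\Irr_{k-2}(\mu),\Irr_0(\nu)]$ is non-empty, as required.

If $t=2$, we may assume that $\lambda_1\ge\ell(\lambda)$, so $4\le\lambda_1\le2m-2$. Then $\mu=\Delta(\lambda)$ lies in $\cD_m(1)$. By induction and Proposition \ref{prop:gaps} we can choose $\eta\in\Irr_{k-2}(\mu)$ and $\zeta\in\Irr_{k-3}(\mu)$. By \eqref{eq:half}, the set $\Irr_{2k-4}(\lambda)$ contains both $[\eta,\zeta]$ and an extension of $\eta\times\eta$.

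If $k=4$, the remaining cases $t\in\{3,4\}$ follow from Lemma \ref{lem:16}. So let $k\ge5$ and $t\ge3$. Put $t_1=\lceil t/2\rceil$ and $t_2=\lfloor t/2\rfloor$. These satisfy the hypotheses for $k-1$, and both are less than $m/2$. Theorem \ref{thm:box} gives $\mu\in\cD_m(t_1)$ and $\nu\in\cD_m(t_2)$ with $c^\lambda_{\mu,\nu}>0$. Set
\[ X=\Irr_{f_{k-1}(t_1)}(\mu),\qquad Y=\Irr_{f_{k-1}(t_2)}(\nu). \]
Then $|X|\ge\rho(t_1)$ and $|Y|\ge\rho(t_2)$, and $[X,Y]\subseteq\Irr_{f_k(t)}(\lambda)$ by \eqref{eq:rec}. We count using \eqref{eq:pairs}.
\begin{itemize}
\item Suppose that $t\in\{3,5\}$, or that $t=7$ and $k\ge6$. Then the members of $X$ and $Y$ have different degrees, so $|[X,Y]|\ge\rho(t_1)\rho(t_2)\ge\rho(t)$.
\item If $t=7$ and $k=5$, then $|X|\ge4$ by Lemma \ref{lem:16}, so $|[X,Y]|\ge5$.
\item If $t=6$, then $|[X,Y]|\ge1$.
\item If $t=4$, then again $|[X,Y]|\ge1$. We also have $\lambda\in\cD_m(3)\star\cD_m(1)$, which gives two constituents $[\eta,\zeta]$ with $\lg\eta=3k-10$ and $\lg\zeta=k-2$. Both lie in $\Irr_{4k-11}(\lambda)$. Neither lies in $[X,Y]$, since $\lg\eta\ne\lg\zeta$.
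\item If $t\in\{11,13\}$, then one of $X,Y$ is non-empty and the other has size at least $4$. For all other regular $t\ge8$, both have size at least $3$. In either case $|[X,Y]|\ge3$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:noncrit}
Let $\lambda\in\cP(n)$ with $\lambda\ne(2^2)$. If $t=\dep(\lambda)$ is not critical at any level, then $\partial(\lambda)=F_n(t)$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:upper}, applied to $\lambda$ or $\lambda'$, gives $\partial(\lambda)\le F_n(t)$. The case $n=4$ is clear, so assume that $n\ne4$.

If $t\ge\tau_4^+(n)$, put $t_i=\tau_4^+(2^{k_i})$ for each $i$. Otherwise $\tau_{j+1}^+(n)\le t\le\tau_j^-(n)$ for some $j\ge4$. In that case we choose integers $t_i\in[\tau_{j+1}^+(2^{k_i}),\tau_j^-(2^{k_i})]$ with sum $t$. In both cases $\sum_it_i\le t$, and $\sum_if_{k_i}(t_i)=F_n(t)$ by Lemma \ref{lem:F} i).

The value of $\tau_4^+(2^k)$ is $0,0,1,1,3,6$ for $k=0,\dots,5$, and is $13\cdot2^{k-6}$ for $k\ge6$. So each $t_i$ is regular. Moreover $t_i\le13\cdot2^{k_i-6}$, unless $k_i=2$ and $t_i=1$.

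By Theorem \ref{thm:box} we have $\lambda\in\mu^1\star\dots\star\mu^r$ with $\mu^i\in\cD_{2^{k_i}}(t_i)$. If $k_i=2$ and $t_i=1$, then Lemma \ref{lem:avoid} with $m=n-4$ allows us to take $\mu^i\ne(2^2)$. Each $\Irr_{f_{k_i}(t_i)}(\mu^i)$ is now non-empty: use Theorem \ref{thm:lin} i) if $t_i=0$, inspection if $k_i=2$, and Proposition \ref{prop:regular} otherwise. The product of one character from each set lies in $\Irr_{F_n(t)}(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:critical}

Let $\lambda$, $t$, $u$ and $\delta$ be as in Theorem \ref{thm:main}, and suppose that $t$ is critical at level $j$. Put
\[ \tau=\tau_j(n),\qquad s=t-\tau,\qquad m=n-2^jn_j,\qquad I=\sum_{h\ge1}n_{j+h}. \]
Then $|s|<n_{j+2}$ and $\tau=3n_j+\tau_j(m)$. By Lemma \ref{lem:F} ii),
\begin{equation}\label{eq:Ft}
F_n(t)=F_n(\tau)+(j-4)s-(-s)_+.
\end{equation}

Form a forest with one complete binary tree of height $k_i-j$ for each $k_i\ge j$. Leaves have height $0$. A vertex of height $h$ stands for a copy of $P_{2^{j+h}}$, and its two children stand for the factors of its base group. There are $n_{j+h}$ vertices of height $h$, so $I$ vertices are not leaves. The leaves, together with $P_m$, give the subgroup $H=(P_{2^j})^{\times n_j}\times P_m$ of $P_n$.

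Define $\Theta^{(0)}=\Theta_j$ and $\Theta^{(h+1)}=[\Theta^{(h)},\Theta^{(h)}]$. Each of these sets has three elements. (The same passage from three characters to three is used in \cite[\S5]{GV2} to find the character degrees of $P_n$.)

\begin{lemma}\label{lem:tree}
Consider a complete binary tree of height $h$. Let $g$ be the number of its vertices of positive even height.
\begin{enumerate}[label=\roman*)]
\item Suppose that the leaves are labelled by elements of $\Theta_j$, and that every other vertex is labelled $[\eta,\zeta]$, where $\eta\ne\zeta$ are the labels of its children. Then each element of $\Theta_j$ labels at least $g$ leaves.
\item There is a set $Z$ of $g$ leaves with the following property. Assign to each leaf $v$ a set $X_v\subseteq\Theta_j$ with $|X_v|\ge2$, and with $X_v=\Theta_j$ for $v\in Z$. Put $X_v=[X_{v'},X_{v''}]$ when $v$ has children $v',v''$. Then the set at the root is non-empty.
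\end{enumerate}
\end{lemma}

\begin{proof}
Start from $(z_1,z_2,z_3)=(0,0,1)$ and apply $h$ times the map
\[ (z_1,z_2,z_3)\longmapsto(z_1+z_2,\ z_1+z_3,\ z_2+z_3). \]
The resulting triple has sum $2^h$ and satisfies $z_1\le z_2\le z_3=z_1+1$. Hence $z_1=\lfloor2^h/3\rfloor$. This equals $\sum_{l\ge1}\lfloor2^h/4^l\rfloor=g$.

For i), fix an element of $\Theta_j$. By induction on $h$, the number of leaves that it labels depends only on the label of the root. The three possible root labels give the numbers $z_1,z_2,z_3$.

For ii), we claim that for each $a\in\{1,2,3\}$ a suitable set of $z_a$ leaves forces the set at the root to have size at least $a$. This is clear for $h=0$. By \eqref{eq:pairs}, children with sets of sizes at least $(1,2)$, $(1,3)$ or $(2,3)$ give a parent with a set of size at least $1$, $2$ or $3$ respectively. The claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:critupper}
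We have $\partial(\lambda)\le F_n(t)-\delta$.
\end{proposition}

\begin{proof}
Let $\theta\in\Irr_d(\lambda)$ and put $D=F_n(t)-d$. By Proposition \ref{prop:upper}, $D\ge0$. We must show that $D\ge\delta$.

Label the roots of the forest by the corresponding factors of $\theta$, and let $\theta_0\in\Irr(P_m)$ be the product of the other factors. Work downwards as follows. If $v$ has label $\theta_v$, label its children so that $\theta_{v'}\times\theta_{v''}$ lies under $\theta_v$. Let $E_1$ be the number of vertices whose two children receive equal labels. Then
\[ d=\lg\theta_0+\sum_{v\text{ a leaf}}\lg\theta_v+I-E_1. \]

The product of $\theta_0$ and the leaf labels is a constituent of $\chi^\lambda\res_H$. So there are partitions $\mu^0\in\cP(m)$ and $\mu^v\in\cP(2^j)$, whose characters lie over $\theta_0$ and the leaf labels $\theta_v$, and whose $\star$-product contains $\lambda$. Put $x_0=w(\mu^0)-\tau_j(m)$ and $x_v=w(\mu^v)-3$. Let $W^+$ be the sum of the positive numbers among these, and let $-W^-$ be the sum of the negative ones. By Lemma \ref{lem:LR} i), $W^+-W^-\le s$.

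Let $E_2$ be the number of leaves with $x_v=0$ and $\lg\theta_v<3j-7$, and put $E=E_1+E_2$. Apply Proposition \ref{prop:upper} and Lemma \ref{lem:F} ii) to $\mu^0$ and to each $\mu^v$, and then use Lemma \ref{lem:F} iii). This gives
\[ d\le F_n(\tau)+(j-4)W^+-(j-3)W^--E. \]
Comparing with \eqref{eq:Ft}, we obtain
\begin{equation}\label{eq:D}
D\ge(j-4)(s-W^++W^-)+W^--(-s)_++E\ge W^--(-s)_++E.
\end{equation}

Now mark every leaf with $x_v\ne0$, every leaf counted by $E_2$, and one leaf below each vertex counted by $E_1$. By \eqref{eq:D}, the number of marked leaves is at most
\[ W^++W^-+E\le s+2W^-+E\le s+2(-s)_++2D=|s|+2D. \]
Call a vertex \emph{clean} if its subtree has no marked leaf. At least $(n_{j+h}-|s|-2D)_+$ vertices of height $h$ are clean.

A clean leaf has $w(\mu^v)=3$ and $\lg\theta_v=3j-7$, so $\theta_v\in\Theta_j$ by Lemma \ref{lem:three} ii). Hence Lemma \ref{lem:tree} i) applies to each maximal clean subtree. It follows that each of $\theta_j^+$ and $\theta_j^-$ labels at least
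\[ z=\sum_{l\ge1}(n_{j+2l}-|s|-2D)_+ \]
clean leaves. By Lemma \ref{lem:three} ii), a clean leaf labelled $\theta_j^-$ has $u^+(\mu^v)\ge1$, and one labelled $\theta_j^+$ has $u^-(\mu^v)\ge1$. So Lemma \ref{lem:LR} i) gives $u=\min\{u^+(\lambda),u^-(\lambda)\}\ge z$. Thus \eqref{eq:delta} holds with $D$ in place of $\delta$, and therefore $D\ge\delta$.
\end{proof}

\begin{proposition}\label{prop:critlower}
We have $\partial(\lambda)\ge F_n(t)-\delta$.
\end{proposition}

\begin{proof}
Put $\sigma=|s|+2\delta$. The minimality of $\delta$ gives $\sigma\le n_{j+2}+1\le n_{j+1}$.

\smallskip
\noindent\textbf{Step 1: marking the forest.} We mark $\min\{\sigma,n_{j+h}\}$ vertices at each height $h$, working downwards. At height $h$, first mark one child of each marked vertex of height $h+1$. Then mark further vertices until the required number is reached. Further vertices are needed only when every vertex of height $h+1$ is marked. So each marked non-leaf has a marked child, and the parent of a marked vertex, if there is one, is marked. There are $\sigma$ marked vertices at each of the heights $0$ and $1$. Hence each marked vertex of height $1$ has exactly one marked child.

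In each maximal unmarked subtree choose a set of leaves as in Lemma \ref{lem:tree} ii), and let $Z$ be the union of these sets. Then $|Z|$ is the number of unmarked vertices of positive even height, so
\[ |Z|=\sum_{l\ge1}(n_{j+2l}-\sigma)_+\le u. \]

\noindent\textbf{Step 2: splitting $\lambda$.} Give weight $t_v=4$ to $s_++\delta$ of the marked leaves, and weight $t_v=2$ to the other $(-s)_++\delta$. Give weight $t_v=3$ to the unmarked leaves. For each term $2^k$ in the binary expansion of $m$, take the partition $(2^k-1,1)$ if $k\in\{j-1,j-2\}$, and $(2^k)$ otherwise. Exactly $\tau_j(m)$ of these partitions are of the first kind, and $\sum_vt_v+\tau_j(m)=t$.

We have $\bar\lambda\in\cD_t(|Z|)$. By Theorem \ref{thm:box}, this set is the $\star$-product of the following:
\begin{itemize}
\item one copy of $\cD_3(1)=\{(2,1)\}$ for each $v\in Z$;
\item the set $\cP(t_v)$ for each leaf $v\notin Z$;
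\item $\tau_j(m)$ copies of $\cP(1)$.
\end{itemize}
Now restore the first rows, using Lemma \ref{lem:LR} ii) repeatedly. We obtain $\mu^v\in\cP(2^j)$ with $w(\mu^v)=t_v$, and with $\mu^v=(2^j-3,2,1)$ for $v\in Z$, such that $\lambda$ lies in the $\star$-product of the $\mu^v$ and the partitions chosen for $m$. The latter partitions provide a character $\theta_0\in\Irr(P_m)$ with $\lg\theta_0=F_m(\tau_j(m))$. It is a product of trivial characters and characters $\xi_k$.

\smallskip
\noindent\textbf{Step 3: choosing constituents.} For an unmarked leaf $v$, let $X_v=\Irr_{3j-7}(\mu^v)$. By Lemma \ref{lem:three} ii), these sets satisfy the hypotheses of Lemma \ref{lem:tree} ii). For a marked leaf $v$, let $X_v=\Irr_{f_j(t_v)}(\mu^v)\setminus\Theta_j$. Then $|X_v|\ge2$. This is Lemma \ref{lem:16} if $j=t_v=4$. In the other cases $f_j(t_v)\ne3j-7$, and it follows from Proposition \ref{prop:regular}. For a vertex $v$ with children $v',v''$, put $X_v=[X_{v'},X_{v''}]$.

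For $v$ of height $h$, induction shows that $X_v\subseteq\Theta^{(h)}$ if $v$ is unmarked, and that $X_v\cap\Theta^{(h)}=\varnothing$ if $v$ is marked. By Lemma \ref{lem:tree} ii), $X_v$ is non-empty if $v$ is the root of a maximal unmarked subtree.

We claim that $|X_v|\ge3$ for each marked $v$ of height $h\ge1$. For $h=1$, the children carry disjoint sets of size at least $2$. Let $h\ge2$. If both children are marked, the claim follows from \eqref{eq:pairs} by induction. If only one is marked, then the children carry disjoint sets of sizes at least $3$ and $1$. This proves the claim.

So every root of the forest carries a non-empty set. Choose one character at each root, and let $\theta\in\Irr(P_n)$ be their product with $\theta_0$. By construction $\theta$ is induced from a constituent of $\chi^\lambda\res_H$. Hence $\theta$ is a constituent of $\chi^\lambda\res_{P_n}$. Finally, Lemma \ref{lem:F} iii) and \eqref{eq:Ft} give
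\begin{align*}
\lg\theta&=F_m(\tau_j(m))+\sum_vf_j(t_v)+I\\
&=F_n(\tau)+(j-4)(s_++\delta)-(j-3)\big((-s)_++\delta\big)=F_n(t)-\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gaps}, it suffices to show that $\partial(\lambda)=F_n(t)-\delta$. If $t$ is not critical at any level, then $\delta=0$ and Corollary \ref{cor:noncrit} applies. Otherwise we use Propositions \ref{prop:critupper} and \ref{prop:critlower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
If $n\le63$, then $n_6=0$ and so $\delta$ is always $0$. For $n\ne4$ it follows that $\Omega_n^e=\{\lambda\mid F_n(\dep(\lambda))\ge e\}$. This is of the form $\cB_n(T)$ because $F_n$ is non-decreasing. On the other hand, $\Omega_4^1=\{(3,1),(2,1^2)\}$ is not of this form.

Let $n\ge64$ and $t=\tau_4(n)$. The partitions $(n-t,t)$ and $(n-t,\lceil t/2\rceil,\lfloor t/2\rfloor)$ both have depth $t$. The first has $u=0<n_6$, and so $\delta\ge1$. The second has $u=\lfloor t/2\rfloor\ge n_4\ge\sum_{l\ge1}n_{4+2l}$, and so $\delta=0$. Thus $\Omega_n^{F_n(t)}$ contains the second partition but not the first.
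\end{proof}

\begin{example}
For $n=64$ the only critical depth is $12$, and $F_{64}(12)=23$. The partition $(52,11,1)$ has $\partial=23$, whereas $(52,12)$ and $(52,1^{12})$ have $\partial=22$. These last two and their conjugates are the only partitions of $64$ with $\delta>0$.

For $n=256$ and $\lambda_1=208$, we have $\partial(\lambda)=93$ if $u\le1$, $\partial(\lambda)=94$ if $2\le u\le4$, and $\partial(\lambda)=95$ if $u\ge5$. In general $\delta$ is unbounded. For $n=2^k\ge128$ and $\lambda=(13n/16,3n/16)$, it equals $n/128$.
\end{example}

\section{Alternating groups}\label{sec:alt}

Let $R_n=P_n\cap A_n$. Call $\theta\in\Irr(P_n)$ \emph{split} if $\eps\theta=\theta$. A split character restricts to $R_n$ as a sum of two irreducible characters of equal degree, and any other $\theta$ restricts irreducibly. For $n\ge2$, no linear character is split. Since $\eps[\eta,\zeta]=[\eps\eta,\eps\zeta]$, we see that
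\begin{equation}\label{eq:split}
[\eta,\zeta]\text{ is not split whenever $\eta$ is not split and }\zeta\ne\eps\eta.
\end{equation}

\begin{lemma}\label{lem:nonsplit}
Let $k\ge4$, $a=f_k(2^{k-2})$ and $\lambda\in\cD_{2^k}(2^{k-2})$. Then $|\Irr_a(\lambda)|\ge3$, and $\Irr_e(\lambda)$ contains a non-split character for each $0\le e\le a$.
\end{lemma}

\begin{proof}
We use induction on $k$. Put $m=2^{k-1}$ and $b=f_{k-1}(m/4)$, so that $a=2b+1$. By Theorem \ref{thm:box} and Lemma \ref{lem:avoid}, we have $\lambda\in\mu\star\nu$ for some $\mu,\nu\in\cD_m(m/4)$, with $\mu\in\cD_8^\circ(2)$ if $k=4$. By Lemma \ref{lem:8} or by induction, $|\Irr_b(\mu)|\ge3$ and $|\Irr_b(\nu)|\ge2$, and $\Irr_b(\nu)$ contains a non-split character $\eta$. The claims for $e=a$ now follow from \eqref{eq:pairs} and \eqref{eq:split}. The case $e=0$ is clear.

For $2\le e<a$, put $e_1=\min\{b,e-1\}$ and $e_2=e-1-e_1$, so that $e_2<e_1$. By Proposition \ref{prop:gaps} we can choose characters in $\Irr_{e_1}(\nu)$ and $\Irr_{e_2}(\mu)$. If $e_2=0$, then the second is not split. Otherwise $e_1=b$, and we take the first to be $\eta$. Their degrees differ, so \eqref{eq:split} applies.

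It remains to treat $e=1$, and we may assume that $\lambda_1\ge\ell(\lambda)$. If $\lambda=(2m-x,1^x)$, then $4\le x<m$ and $\lambda\in(m)\star(m-x+1,1^{x-1})$. So $[L_0,L_{x-1}]$ is a constituent, and it is not split.

Suppose that $\lambda$ is not a hook. By \eqref{eq:split}, it suffices to find $\kappa\in\cP(m)$ with $\kappa\subseteq\lambda$ and $|\Irr_0(\kappa)|\ge3$. We use Theorem \ref{thm:lin} iii). If $\lambda_1\ge m-2$, take $\kappa=(m-2,2)$. Otherwise $\ell(\lambda)\le\lambda_1\le m-3$. For $m=8$ this forces $(4,2^2)\subseteq\lambda$, and we take $\kappa=(4,2^2)$. For $m\ge16$ it forces $\lambda$ to contain $(3^2)$ or $(2^3)$, and any $\kappa\subseteq\lambda$ of size $m$ containing one of these will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
If $\chi^\lambda\res_{A_n}$ is reducible, then its two constituents are conjugate under an element of $P_n$, and this element normalises $R_n$. So in all cases $\cd(\psi\res_{R_n})=\cd(\chi^\lambda\res_{R_n})$. The theorem is therefore clear if $\chi^\lambda\res_{P_n}$ has no split constituent. Suppose that $\theta$ is a split constituent.

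The transpositions in $P_n$ generate a normal subgroup $(S_2)^{\times n_1}$. The linear characters of this subgroup lying under $\theta$ are conjugate, so each is non-trivial on the same number $c$ of factors. For $\eps\theta$ the corresponding number is $n_1-c$. Hence $n_1=2c$ and $c=n_2$. As $n\ge6$, this forces $n\ge8$. Moreover, Lemma \ref{lem:LR} i), applied to $\lambda$ and $\lambda'$, gives $\dep(\lambda)\ge n_2$.

By Theorem \ref{thm:box} and Lemma \ref{lem:avoid}, we have $\lambda\in\mu^1\star\dots\star\mu^r$, where $\mu^i\in\cD_{2^{k_i}}(\lfloor2^{k_i-2}\rfloor)$ and $\mu^i\ne(2^2)$. Since $\lfloor2^{k-2}\rfloor\ge\tau_4^+(2^k)$ for all $k$, Corollary \ref{cor:noncrit} and Lemma \ref{lem:F} i) give $\partial(\lambda)=\sum_i\partial(\mu^i)$.

Let $0\le e\le\partial(\lambda)$. By Proposition \ref{prop:gaps}, there is $\theta_1\times\dots\times\theta_r\in\Irr_e(\lambda)$ with each $\theta_i$ lying under $\chi^{\mu^i}$. Unless $k_1=3$ and $\lg\theta_1=1$, Lemmas \ref{lem:8} and \ref{lem:nonsplit} allow us to take $\theta_1$ non-split. Then the product is not split.

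In the remaining case, suppose that the product is split. Then $\eps\theta_i=\theta_i$ for all $i\ge2$. By Lemma \ref{lem:8}, we may replace $\theta_1$ by $\gamma_3^+$ or $\gamma_3^-$, and this gives a split character in $\Irr_{e+1}(\lambda)$.

In every case $2^e\in\cd(\chi^\lambda\res_{R_n})$. No constituent of $\chi^\lambda\res_{R_n}$ has degree greater than $2^{\partial(\lambda)}$, so the proof is complete.
\end{proof}

\begin{thebibliography}{GV2}

\bibitem[G]{G} E.~Giannelli, Characters of odd degree of symmetric groups, \emph{J. London Math. Soc.} \textbf{96} (2017), 1--14.

\bibitem[G2]{G2} E.~Giannelli, A note on restriction of characters of alternating groups to Sylow subgroups, arXiv:1806.02119.

\bibitem[GL]{GL} E.~Giannelli and S.~Law, Sylow branching coefficients for symmetric groups, \emph{J. London Math. Soc.} \textbf{103} (2021), 697--728.

\bibitem[GN]{GN} E.~Giannelli and G.~Navarro, Restricting irreducible characters to Sylow $p$-subgroups, \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 1963--1976.

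\bibitem[GV1]{GV1} E.~Giannelli and G.~Volpato, Non-linear Sylow branching coefficients for symmetric groups, \emph{Math. Z.} \textbf{303} (2023); arXiv:2301.07577.

\bibitem[GV2]{GV2} E.~Giannelli and G.~Volpato, Sylow branching coefficients and hook partitions, \emph{Vietnam J. Math.}, doi:10.1007/s10013-023-00624-4; arXiv:2301.07580.

\bibitem[GuL]{GuL} B.~Gustavsson and S.~Law, Minimal numbers of linear constituents in Sylow restrictions for symmetric groups, arXiv:2505.17904.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[LO]{LO} S.~Law and Y.~Okitani, On plethysms and Sylow branching coefficients, \emph{Algebr. Comb.} \textbf{6} (2023), 321--357.

\bibitem[V]{V} L.~Vanzi, Part bounds for the Sylow permutation characters of $S_n$, arXiv:2607.02433.

\end{thebibliography}

\end{document}
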